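\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{cite}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gaussbinom}{\genfrac{[}{]}{0pt}{}}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Covering Grassmannian Codes: A Short Proof of the General Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $\alpha$-$(n,k,\delta)_q^c$ covering Grassmannian code is a set of $k$-dimensional subspaces of $\mathbb{F}_q^n$, any $\alpha$ of which span at least $k+\delta$ dimensions. Qian, Wang, Xie and Ge proved that the largest such code has size $\Omega(q^{(k-\frac{\delta-1}{\alpha-1})n})$, that this order is correct when $\alpha-1\mid\delta-1$, and that a factor $n^{\frac{1}{\alpha-1}}$ can be gained when $\alpha\ge3$ and $\gcd(\alpha-1,\delta-1)=1$. The last statement is the difficult one, and its proof rests on the Duke--Lefmann--R\"odl theorem. We give a short proof of all three statements that quotes no external theorem. The argument gains the extra factor whenever $\alpha-1\nmid\delta-1$.
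\end{abstract}

\section{Introduction}

In network coding \cite{ACLY}, the nodes of a network may combine the packets they receive before passing them on. When the combinations are linear, the information can be described by a subspace, and K\"otter and Kschischang \cite{KK} used codes made of subspaces to correct errors in this setting. Etzion and Zhang \cite{EZ} showed that solutions for generalized combination networks lead to a wider class of codes. A set $\mathcal{C}$ of $k$-dimensional subspaces ($k$-subspaces) of $\mathbb{F}_q^n$ is an $\alpha$-$(n,k,\delta)_q^c$ \emph{covering Grassmannian code} if the sum of any $\alpha$ distinct members of $\mathcal{C}$ has dimension at least $k+\delta$. We write $B_q(n,k,\delta;\alpha)$ for the largest size of such a code. Early bounds on this quantity appear in \cite{EZ,EKOO,LWPWS}.

Qian, Wang, Xie and Ge \cite{QWXG} estimated $B_q(n,k,\delta;\alpha)$ for arbitrary fixed $q,k,\delta,\alpha$. Their main general result, restated below as Theorem \ref{known}, has three parts: a counting upper bound, a probabilistic lower bound that matches it when $\alpha-1\mid\delta-1$, and an improvement of the lower bound by a factor $n^{\frac{1}{\alpha-1}}$. They also give explicit constructions and further bounds for special parameters, which are not our subject.

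Almost all the difficulty is in the third part. Its proof in \cite{QWXG} follows Shangguan and Tamo \cite{ST}. It cleans a random family of subspaces until the forbidden configurations form a linear hypergraph, and then applies a theorem of Duke, Lefmann and R\"odl \cite{DLR}. That theorem is in turn deduced from the semi-random argument of Ajtai, Koml\'os, Pintz, Spencer and Szemer\'edi \cite{AKPSS}.

We prove all three parts from first principles. The first two keep their standard counting and deletion proofs (Theorems \ref{upper} and \ref{basic}). What this paper contributes is:
\begin{itemize}
  \item an inequality for independent sets, proved by one short induction, which takes the place of both \cite{DLR} and \cite{AKPSS} (Lemma \ref{indep}); the induction extends to hypergraphs a potential used for graphs by Davies \cite{Davies} and OpenAI \cite{OpenAI},
  \item a single cleaning rule, after which the dimension formula excludes all short cycles without counting them (Theorem \ref{main}),
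  \item as a by-product, the replacement of the condition $\gcd(\alpha-1,\delta-1)=1$ by $\alpha-1\nmid\delta-1$, which cannot be weakened (Corollary \ref{iff}).
\end{itemize}

Section \ref{Pre} fixes notation and reviews the earlier results. Section \ref{Upp} contains the upper bound, and Section \ref{Low} contains the two lower bounds. Section \ref{Con} compares the argument with the original one.

\section{Preliminaries}\label{Pre}

Throughout, $q$ is a prime power and $k\ge1$, $\delta\ge1$, $\alpha\ge2$ are integers. Asymptotic notation refers to $n\to\infty$, and implied constants depend only on $q,k,\delta,\alpha$. We put
\[
  \theta=\frac{\delta-1}{\alpha-1},\qquad N=q^n,\qquad M=N^{k-\theta}.
\]
The number of $d$-subspaces of $\mathbb{F}_q^n$ is
\[
  \Gaussbinom{n}{d}_q=\prod_{i=0}^{d-1}\frac{q^n-q^i}{q^d-q^i},
\]
which is $\Theta(N^d)$ for fixed $d$. The sum of the members of a set $S$ of subspaces is written $\langle S\rangle$.

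The result we reprove is the following.

\begin{theorem}[{\cite[Theorems III.1, V.3, V.5 and Corollary V.4]{QWXG}}]\label{known}
The following bounds hold.
\begin{enumerate}[(i)]
  \item If $\delta\le(\alpha-1)k$ and $h=\lfloor k+1-\frac{\delta}{\alpha-1}\rfloor$, then $B_q(n,k,\delta;\alpha)\le(\alpha-1)\Gaussbinom{n}{h}_q\big/\Gaussbinom{k}{h}_q$.
  \item $B_q(n,k,\delta;\alpha)=\Omega(q^{(k-\theta)n})$. This matches (i) up to a constant factor when $\alpha-1\mid\delta-1$.
  \item If $\alpha\ge3$ and $\gcd(\alpha-1,\delta-1)=1$, then $B_q(n,k,\delta;\alpha)=\Omega\big(q^{(k-\theta)n}n^{\frac{1}{\alpha-1}}\big)$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are $q$-analogues of the bounds of Brown, Erd\H{o}s and S\'os \cite{BES} for set systems, and part (iii) is the $q$-analogue of the bound in \cite{ST}.

We also need some language for hypergraphs. A hypergraph $\mathcal{H}=(V,E)$ consists of a finite vertex set $V$ and a family $E$ of subsets of $V$, called edges, which may have different sizes. A vertex set is \emph{independent} if it contains no edge, and $\ind(\mathcal{H})$ is the largest size of an independent set.

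\begin{definition}
A hypergraph is \emph{linear} if distinct edges share at most one vertex. A \emph{Berge triangle} consists of distinct edges $e,f,g$ for which there are distinct vertices $a\in e\cap f$, $b\in f\cap g$ and $c\in g\cap e$.
\end{definition}

The main tool of \cite{QWXG} for part (iii) is the next theorem. We state it only for comparison.

\begin{theorem}[\cite{DLR}]\label{dlr}
For each $r\ge3$ there is $c_r>0$ such that every linear hypergraph $\mathcal{H}=(V,E)$ with edges of size $r$ and average degree at most $d$, where $d\ge2$, satisfies $\ind(\mathcal{H})\ge c_r|V|(\frac{\ln d}{d})^{\frac{1}{r-1}}$.
\end{theorem}

This bound was first proved in \cite{AKPSS} for hypergraphs without cycles of length at most four. The simplest earlier proof known to us is due to Verstraete and Wilson \cite{VW}, who treat linear hypergraphs without Berge triangles. They sample an independent set with a probability that depends on all of its shadows, and compare a global tail estimate with a local conditional one. For recent refinements, including better constants and local versions, see \cite{YZ1,YZ2,DLMVY}. None of these results is used below.

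\section{An upper bound for covering Grassmannian codes}\label{Upp}

We begin with Theorem \ref{known}(i). The proof is the double count of \cite{QWXG}. Note that $\lfloor k+1-\frac{\delta}{\alpha-1}\rfloor=k-\lfloor\theta\rfloor$.

\begin{theorem}\label{upper}
If $\delta\le(\alpha-1)k$ and $h=k-\lfloor\theta\rfloor$, then $B_q(n,k,\delta;\alpha)\le(\alpha-1)\Gaussbinom{n}{h}_q\big/\Gaussbinom{k}{h}_q$.
\end{theorem}

\begin{proof}
Any $\alpha$ $k$-subspaces through a common $h$-subspace span at most $k+(\alpha-1)(k-h)\le k+\delta-1$ dimensions. So each of the $\Gaussbinom{n}{h}_q$ $h$-subspaces lies in at most $\alpha-1$ codewords, while each codeword contains $\Gaussbinom{k}{h}_q$ of them.
\end{proof}

\section{Lower bounds for covering Grassmannian codes}\label{Low}

We first prove the inequality for independent sets, and then turn to random families of subspaces.

\subsection{Independent sets by induction}

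Keeping each vertex of a hypergraph with probability $x$, and then deleting a vertex from each surviving edge, shows that $\ind(\mathcal{H})\ge x|V|-\sum_{e\in E}x^{|e|}$. When there are no short cycles, the loss caused by the edges can be divided by a logarithm.

\begin{lemma}\label{indep}
Let $\mathcal{H}=(V,E)$ be a linear hypergraph without Berge triangles, all of whose edges have at least two vertices. Then for $0<x\le\frac14$,
\[
  \ind(\mathcal{H})\ge\frac{x}{4}|V|-\frac{1}{\ln(1/x)}\sum_{e\in E}x^{|e|}.
\]
\end{lemma}

\begin{proof}
Let $\varphi(t)=t(1-\ln t)$ with $\varphi(0)=0$. This function increases from $0$ to $1$ on $[0,1]$. For weights $w\in[0,1]^V$ and $S\subseteq V$, write $w_S=\prod_{u\in S}w_u$, and define
\[
  F_{\mathcal{H}}(w)=\sum_{u\in V}\varphi(w_u)-\sum_{e\in E}w_e .
\]
Put $L=1+2\ln(1/x)$. We show by induction on $|V|$ that
\begin{equation}\label{claim}
  F_{\mathcal{H}}(w)\le L\big(\ind(\mathcal{H})+x^2|V|\big)\qquad\text{for all }w\in[0,1]^V.
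\end{equation}
The lemma follows by giving every vertex the weight $x$ and dividing by $L$, because $\varphi(x)/L-x^2\ge x/2-x^2\ge x/4$ and $L\ge\ln(1/x)$.

By compactness we may assume that $w$ maximizes $F_{\mathcal{H}}$. For $D\ge0$, the function $\varphi(t)-Dt$ has its unique maximum on $[0,1]$ at $t=\exp(-D)$. Varying one coordinate of $w$ at a time therefore gives
\begin{equation}\label{opt}
  \ln(1/w_u)=\sum_{e\ni u}w_{e\setminus\{u\}},
  \qquad\text{and hence}\qquad
  \varphi(w_u)-\sum_{e\ni u}w_e=w_u,
\end{equation}
for every $u\in V$.

If no weight exceeds $x^2$, which includes the case $V=\emptyset$, then $F_{\mathcal{H}}(w)\le\varphi(x^2)|V|=Lx^2|V|$ and we are done. Otherwise choose $v$ with $w_v>x^2$, and let $A=\{u:\{u,v\}\in E\}$. Let $\mathcal{H}'$ be the hypergraph on $V\setminus(A\cup\{v\})$ whose edges are the sets $e\setminus\{v\}$ with $e\in E$ and $e\cap A=\emptyset$. These sets have at least two vertices by the definition of $A$, so they are distinct by linearity. Shrinking edges preserves linearity and creates no Berge triangle, so the induction hypothesis applies to $\mathcal{H}'$. Adding $v$ to an independent set of $\mathcal{H}'$ gives an independent set of $\mathcal{H}$. Thus $\ind(\mathcal{H}')\le\ind(\mathcal{H})-1$.

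No edge contains two vertices $u,u'\in A$, since it would form a Berge triangle with $\{u,v\}$ and $\{u',v\}$. Writing $w'$ for the restriction of $w$ to the vertices of $\mathcal{H}'$, and using both identities in \eqref{opt}, we obtain
\begin{align*}
  F_{\mathcal{H}}(w)-F_{\mathcal{H}'}(w')
  &=\varphi(w_v)+\sum_{u\in A}\Big(\varphi(w_u)-\sum_{e\ni u}w_e\Big)
     +\sum_{e\ni v,\ e\cap A=\emptyset}\big(w_{e\setminus\{v\}}-w_e\big)\\
  &\le1+\sum_{u\in A}w_u+\sum_{e\ni v,\ |e|\ge3}w_{e\setminus\{v\}}\\
  &=1+\ln(1/w_v)\le L.
\end{align*}
Adding this to \eqref{claim} for $\mathcal{H}'$ proves \eqref{claim} for $\mathcal{H}$.
\end{proof}

\begin{remark}
For graphs, induction by removing a vertex together with its neighbours goes back to Shearer \cite{Shearer}. The graph case of $F_{\mathcal{H}}$ is a specialization of a potential of Davies \cite{Davies}. OpenAI \cite{OpenAI} uses it for clique-free graphs, with the optimality condition \eqref{opt} and the plan of paying a logarithm for each selected vertex. We take this framework from those papers. The step added here is to let the edges through $v$ shrink. Each such edge $e$ then costs at most $w_{e\setminus\{v\}}$, whatever its size, and \eqref{opt} sums these costs without any control of degrees.
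\end{remark}

\begin{remark}
Suppose that all edges have size $r$ and that the average degree $d$ is large. Taking $x=(\frac{\ln d}{16d})^{\frac{1}{r-1}}$, so that $\ln(1/x)\ge\frac{\ln d}{2r}$, gives $\ind(\mathcal{H})\ge x|V|/8$. Lemma \ref{indep} therefore recovers the bounds of \cite{AKPSS} and \cite{VW} up to a constant factor.
\end{remark}

\subsection{Lower bounds by random sampling}

Define the \emph{excess} of a nonempty set $S$ of $k$-subspaces by
\[
  \varepsilon(S)=\dim\langle S\rangle-k-\theta(|S|-1).
\]
It is an integer multiple of $\frac{1}{\alpha-1}$. A set of $k$-subspaces is an $\alpha$-$(n,k,\delta)_q^c$ code exactly when all its $\alpha$-subsets have positive excess. Since $\langle S\cap T\rangle\subseteq\langle S\rangle\cap\langle T\rangle$, the dimension formula gives
\begin{equation}\label{submod}
  \varepsilon(S\cup T)+\varepsilon(S\cap T)\le\varepsilon(S)+\varepsilon(T)
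  \qquad\text{whenever }S\cap T\ne\emptyset.
\end{equation}

For $0<\lambda\le N^{\theta}$, let $\mathcal{R}$ contain each $k$-subspace of $\mathbb{F}_q^n$ independently with probability $\lambda N^{-\theta}$. Then $\mathbf{E}|\mathcal{R}|=\Theta(\lambda M)$. For $1\le j\le3\alpha$ and $k\le d\le jk$, the number of $j$-sets of $k$-subspaces that span exactly $d$ dimensions is at most $\Gaussbinom{n}{d}_q\Gaussbinom{d}{k}_q^{j}=O(N^d)$. Summing over $d\le k+\theta(j-1)+z$, we get
\begin{equation}\label{count}
  \mathbf{E}\,\big|\{S\subseteq\mathcal{R}:|S|=j,\ \varepsilon(S)\le z\}\big|
  =O\big((\lambda N^{-\theta})^jN^{k+\theta(j-1)+z}\big)=O(\lambda^jN^zM)
\end{equation}
for every real $z$. This is the only count we need. It gives Theorem \ref{known}(ii) by the usual deletion argument, as in \cite{BES,QWXG}.

\begin{theorem}\label{basic}
$B_q(n,k,\delta;\alpha)=\Omega\big(q^{(k-\frac{\delta-1}{\alpha-1})n}\big)$.
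\end{theorem}

\begin{proof}
Remove one member from every $\alpha$-subset of $\mathcal{R}$ with excess at most $0$. What remains is a code, and by \eqref{count} its expected size is at least $\Omega(\lambda M)-O(\lambda^{\alpha}M)$. Take $\lambda$ to be a sufficiently small constant.
\end{proof}

The next theorem contains Theorem \ref{known}(iii), because the conditions $\alpha\ge3$ and $\gcd(\alpha-1,\delta-1)=1$ imply $\alpha-1\nmid\delta-1$. As in \cite{ST,QWXG}, we sample more subspaces than we intend to keep, and look for an independent set among them.

\begin{theorem}\label{main}
If $\alpha-1\nmid\delta-1$, then $B_q(n,k,\delta;\alpha)=\Omega\big(q^{(k-\frac{\delta-1}{\alpha-1})n}\,n^{\frac{1}{\alpha-1}}\big)$.
\end{theorem}

\begin{proof}
Take $\lambda=N^{1/(3\alpha^2)}$, which is allowed since $\theta\ge\frac{1}{\alpha-1}$. Remove one member from every subset of $\mathcal{R}$ that has at most $3\alpha$ members and negative excess, and call the remaining set $V$. A negative excess is less than $-1/\alpha$. By \eqref{count}, the expected number of removals is $O(\lambda^{3\alpha}N^{-1/\alpha}M)=O(M)$. Hence $\mathbf{E}|V|=\Omega(\lambda M)$.

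Call a nonempty subset of $V$ \emph{tight} if its excess is $0$. Among the tight sets $S$ with $2\le|S|\le\alpha$, take the inclusion-minimal ones as the edges of a hypergraph $\mathcal{H}=(V,E)$. An $\alpha$-subset of $V$ whose excess is not positive is tight, and so contains an edge. Thus every independent set of $\mathcal{H}$ is an $\alpha$-$(n,k,\delta)_q^c$ code.

We check the hypotheses of Lemma \ref{indep} by the standard uncrossing argument for submodular functions. If two tight sets $S,T$ intersect and $|S\cup T|\le3\alpha$, then both terms on the left of \eqref{submod} are nonnegative, so $S\cup T$ and $S\cap T$ are tight. This has two consequences.
\begin{itemize}
  \item $\mathcal{H}$ is linear. If edges $e,f$ share at least two vertices, then $e\cap f$ is tight, and minimality forces $e=e\cap f=f$.
  \item $\mathcal{H}$ has no Berge triangle. If $e,f,g$ formed one, then $e\cup f$ would be tight, and so would $(e\cup f)\cap g$. By linearity the last set has exactly two members. Its excess is then an integer minus $\theta$, which is nonzero because $\theta$ is not an integer.
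\end{itemize}

Now let $x=t/\lambda$, where $1\le t\le\sqrt{\lambda}$. For large $n$ we have $x\le\frac14$ and $\ln(1/x)\ge\frac12\ln\lambda=\Omega(n)$. By \eqref{count} with $z=0$,
\[
  \mathbf{E}\sum_{e\in E}x^{|e|}=\sum_{j=2}^{\alpha}O(x^j\lambda^jM)=O(t^{\alpha}M).
\]
Lemma \ref{indep} holds for every outcome of the sampling, so we may take expectations in it. This gives
\[
  B_q(n,k,\delta;\alpha)\ge\mathbf{E}[\ind(\mathcal{H})]\ge tM\Big(c_1-c_2\frac{t^{\alpha-1}}{n}\Big),
\]
where $c_1,c_2>0$ depend only on $q,k,\delta,\alpha$. The value $t=(\frac{c_1n}{2c_2})^{\frac{1}{\alpha-1}}$ lies in $[1,\sqrt{\lambda}]$ for large $n$, and it makes the right side equal to $c_1tM/2=\Omega(Mn^{\frac{1}{\alpha-1}})$.
\end{proof}

All of Theorem \ref{known} is now proved. Theorems \ref{upper}, \ref{basic} and \ref{main} together also give a converse to \cite[Corollary V.4]{QWXG}.

\begin{corollary}\label{iff}
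Let $\delta\le(\alpha-1)k$. Then $B_q(n,k,\delta;\alpha)=\Theta\big(q^{(k-\frac{\delta-1}{\alpha-1})n}\big)$ if and only if $\alpha-1\mid\delta-1$.
\end{corollary}

\begin{remark}
A logarithmic gain under a non-divisibility condition alone has a precedent in the work of Bennett, Delcourt, Li and Postle \cite{BDLP} on generalized Ramsey numbers, which uses the forbidden submatching method.
\end{remark}

\section{Conclusions}\label{Con}

We have proved the general bounds of Qian, Wang, Xie and Ge using only the dimension formula, linearity of expectation and one induction. Table \ref{compare} sets the two proofs of the difficult part side by side.

\begin{table}[h]
\caption{Two proofs of the factor $n^{1/(\alpha-1)}$}\label{compare}
\begin{center}
\begin{tabular}{|l|p{6cm}|p{5.4cm}|}
\hline
 & \cite[Theorem V.5]{QWXG} & Theorem \ref{main}\\ \hline
Hypothesis & $\alpha\ge3$ and $\gcd(\alpha-1,\delta-1)=1$ & $\alpha-1\nmid\delta-1$\\ \hline
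Configurations removed & small sets of low dimension, and overlapping pairs of bad $\alpha$-sets & small sets of negative excess\\ \hline
Auxiliary thresholds & $\alpha-2$ integers, found from a system of inequalities & none\\ \hline
Independent set & Theorem \ref{dlr}, quoted from \cite{DLR} and resting on \cite{AKPSS} & Lemma \ref{indep}, proved above\\ \hline
\end{tabular}
\end{center}
\end{table}

When $\theta<k$ is not an integer, the exponents $k-\theta$ and $k-\lfloor\theta\rfloor$ of the lower and upper bounds still differ. Our argument does not narrow this gap, and it gives no explicit codes.

\begin{thebibliography}{99}

\bibitem{ACLY}
R.~Ahlswede, N.~Cai, S.-Y.~R. Li, and R.~W. Yeung.
Network information flow.
\emph{IEEE Trans. Inform. Theory}, 46(4):1204--1216, 2000.

\bibitem{AKPSS}
M.~Ajtai, J.~Koml\'os, J.~Pintz, J.~Spencer, and E.~Szemer\'edi.
Extremal uncrowded hypergraphs.
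\emph{J. Combin. Theory Ser. A}, 32(3):321--335, 1982.

\bibitem{BDLP}
P.~Bennett, M.~Delcourt, L.~Li, and L.~Postle.
On generalized Ramsey numbers in the non-integral regime.
arXiv:2212.10542, 2022.

\bibitem{BES}
W.~G. Brown, P.~Erd\H{o}s, and V.~T. S\'os.
Some extremal problems on $r$-graphs.
In \emph{New Directions in the Theory of Graphs}, pages 53--63. Academic Press, New York, 1973.

\bibitem{Davies}
E.~Davies.
Random independent sets and local sparsity.
arXiv:2609.04654, 2026.

\bibitem{DLMVY}
A.~Dhawan, L.~Li, A.~Methuku, M.-Q. Vo, and K.~Yuan.
Random independent sets in uncrowded hypergraphs.
arXiv:2610.08707, 2026.

\bibitem{DLR}
R.~A. Duke, H.~Lefmann, and V.~R\"odl.
On uncrowded hypergraphs.
\emph{Random Structures Algorithms}, 6:209--212, 1995.

\bibitem{EKOO}
T.~Etzion, S.~Kurz, K.~Otal, and F.~\"Ozbudak.
Subspace packings: constructions and bounds.
\emph{Des. Codes Cryptogr.}, 88, 2020. arXiv:1909.06081.

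\bibitem{EZ}
T.~Etzion and H.~Zhang.
Grassmannian codes with new distance measures for network coding.
\emph{IEEE Trans. Inform. Theory}, 65(7):4131--4142, 2019.

\bibitem{KK}
R.~K\"otter and F.~R. Kschischang.
Coding for errors and erasures in random network coding.
\emph{IEEE Trans. Inform. Theory}, 54(8):3579--3591, 2008.

\bibitem{LWPWS}
H.~Liu, H.~Wei, S.~Puchinger, A.~Wachter-Zeh, and M.~Schwartz.
On the gap between scalar and vector solutions of generalized combination networks.
\emph{IEEE Trans. Inform. Theory}, 67, 2021. arXiv:2006.04870.

\bibitem{OpenAI}
OpenAI.
A logarithmic independence bound for clique-free graphs.
Preprint, September 2026. Available at \texttt{github.com/openai/math}.

\bibitem{QWXG}
B.~Qian, X.~Wang, C.~Xie, and G.~Ge.
Covering Grassmannian codes: bounds and constructions.
arXiv:2207.09277, 2022.

\bibitem{ST}
C.~Shangguan and I.~Tamo.
Sparse hypergraphs with applications to coding theory.
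\emph{SIAM J. Discrete Math.}, 34, 2020. arXiv:1902.05903.

\bibitem{Shearer}
J.~B. Shearer.
A note on the independence number of triangle-free graphs.
\emph{Discrete Math.}, 46(1):83--87, 1983.

\bibitem{VW}
J.~Verstraete and C.~Wilson.
Independent sets in hypergraphs.
\emph{Random Structures Algorithms}, 68(1), 2026. arXiv:2409.19908.

\bibitem{YZ1}
J.~Yu and J.~Zhang.
On independent sets in uncrowded uniform hypergraphs.
arXiv:2606.18171, 2026.

\bibitem{YZ2}
J.~Yu and J.~Zhang.
Random independent sets in triangle-free and linear Berge-$C_4$-free hypergraphs.
arXiv:2610.06499, 2026.

\end{thebibliography}

\end{document}
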